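\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thms}{Theorem}[subsection]
\newtheorem{lems}[thms]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Q}{{\bf Q}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\R}{{\bf R}}
\newcommand{\C}{{\bf C}}
\newcommand{\A}{{\bf A}}
\newcommand{\e}{{\bf e}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\LL}{{\mathcal L}}
\DeclareMathOperator{\Her}{Her}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title[Koecher--Maass series by interpolation]
{Koecher--Maass series of the Hermitian Ikeda lift by duality and interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $I_m(f)$ be Ikeda's lift of an elliptic primitive form $f$ to the group $U(m,m)$ of an imaginary quadratic field. We give a short proof of Katsurada's formula for the Koecher--Maass series of $I_m(f)$, for every degree and every discriminant. Each local factor is determined by polynomial interpolation, the required values being supplied by passage to orthogonal complements. The same induction applies to split, inert and ramified primes, including $2$.
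\end{abstract}

\maketitle

\section{Introduction}

In \cite{K}, Katsurada expressed the Koecher--Maass series of the Hermitian Ikeda lift through Hecke $L$-functions. The case of degree two is due to Mizuno (see \cite[\S1]{K}). Our purpose is to give a much shorter proof of Katsurada's formulas, with the same hypotheses and the same constants.

The proof in \cite{K} follows the method of Ibukiyama and Katsurada \cite{IK}. The mass formula reduces the problem to a power series attached to the local Siegel series. To evaluate it, one establishes induction formulas for local densities, computes primitive densities from normal forms, and inserts Saito's formulas \cite{Sa} for the $p$-adic zeta functions of Hermitian matrices. These formulas have to be extended to two dyadic cases. Higashitani \cite[\S5.3]{H} has recently computed the corresponding local integrals for CM extensions, again from explicit zeta integrals at the inert, split and ramified places.

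We need none of these computations. We regard the local series as a power series in two variables $u,v$. After multiplication by elementary factors it is a polynomial of degree at most $r$ in each variable, where $r=m$ at unramified primes and $r=[m/2]$ at ramified ones. Its restriction to a certain line $v=\kappa_Nu$ describes the discriminant of a random direct summand of rank $m$ in a self-dual Hermitian lattice of rank $N$. Taking orthogonal complements replaces $m$ by $N-m$. By induction on $m$, the polynomial is therefore known on the lines with $m\le N<2m$, and there are exactly $r$ of them. It is also known on the line $u=1$, because a probability measure has mass one. These $r+1$ lines determine it.

Several ingredients come from earlier work. The reduction to local series is that of \cite{IS,IK,K}, written with Tamagawa measures as in \cite{W}. The interpretation of Siegel series as representation densities is classical (cf.\ \cite[Lemma 14.8]{Sh}). The ideas of separating off primitive representations and of constraining the local series by the functional equation are taken from \cite{IK,K}, and our degree bound is implicit in the explicit densities of \cite[\S4.2]{K}. The duality $m\leftrightarrow N-m$ is a castling transformation in the sense of Sato and Kimura \cite{SK}; its effect on $p$-adic zeta functions was found by Igusa (see the account in \cite{L}). At inert primes, finer information on corners of random Hermitian matrices has been obtained by Shen and Van Peski \cite{SV} through Hall--Littlewood polynomials. What we add is the interpolation argument, together with a direct proof of the degree bound.

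About Siegel series we assume only their polynomiality and their functional equation (Proposition \ref{siegel}). We also use standard facts on Hermitian forms, strong approximation for $SL_m$, and the Tamagawa number of the special unitary group. All of these are also used in \cite{K}, and no result proved in \cite{K} is assumed.

Section 2 states the theorems, and Section 3 reduces them to a local problem. We solve that problem in Section 4 and assemble the Euler products in Section 5.

\medskip
\noindent{\bf Notation.}
We fix $K=\Q(\delta)$, $\delta=\sqrt{-D}$, of discriminant $-D<0$, with ring of integers $\OO$, Kronecker character $\chi$ and Dedekind zeta function $\zeta_K$. The symbol $\chi^i$ means $\chi$ for odd $i$ and the constant function $1$ for even $i$. Put $K_p=K\otimes\Q_p$ and $\OO_p=\OO\otimes\Z_p$. The dual of $\OO_p$ under $\Tr(z)=z+\bar z$ is $\delta^{-1}\OO_p$. We write $\varepsilon_p(x)=(-D,x)_p$ for the Hilbert symbol, $\e(x)=\exp(2\pi\sqrt{-1}x)$, and $\e_p$ for the standard additive character of $\Q_p$, with kernel $\Z_p$.

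For matrices put $Z^*={}^t\bar Z$ and $T[Z]=Z^*TZ$. Let $\Her_m$ denote Hermitian matrices of degree $m$, and let $\LL_m$ be the lattice of semi-integral matrices, that is, the dual of $\Her_m(\OO)$ under $\tr(TR)$. We write $\LL_m^+$ for its set of positive definite elements, and put $\LL_{m,p}=\LL_m\otimes\Z_p$. For $T$ of degree $m$ put
\[
\gamma(T)=(-D)^{[m/2]}\det T,\qquad \ell(T)=\ord_p\gamma(T).
\]
The groups $\LL_{m,p}$, $M_{N,m}(\OO_p)$ and $\Z_p$ carry Haar measures of mass one. In integrals involving $\ell$ we omit the null set on which $\gamma$ vanishes.

\section{Main results}

For $R\in\Her_m(K_p)$ define $\nu(R)$ by
\[
p^{2\nu(R)}=[R\OO_p^m+\OO_p^m:\OO_p^m]
=[\OO_p^m:\{z\in\OO_p^m\mid Rz\in\OO_p^m\}].
\]
A Jordan splitting of $R$ shows that $\nu(R)$ is an integer. The Siegel series of a non-degenerate $T\in\LL_{m,p}$ is the formal power series
\[
b_p(T,Y)=\sum_{R\in\Her_m(K_p)/\Her_m(\OO_p)}\e_p(\tr(TR))\,Y^{\nu(R)}.
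\]
Each coefficient is a finite sum, and hence is locally constant in $T$. (This is the usual normalization, with $Y=p^{-s}$. The index $\mu_p(R)$ printed in \cite[\S2]{K} is to be replaced by its square root.)

\begin{prop}[Shimura {\cite[\S13]{Sh}}, Ikeda {\cite[\S\S2--3]{Ik}}]\label{siegel}
There is a polynomial $F_p(T,Y)$ with
\[
b_p(T,Y)=F_p(T,Y)\prod_{i=0}^{m-1}(1-\chi^i(p)p^iY).
\]
The Laurent polynomial $\widetilde F_p(T,X)=X^{-\ell(T)}F_p(T,p^{-m}X^2)$ satisfies
\[
\widetilde F_p(T,X^{-1})=\varepsilon_p(\gamma(T))^{m-1}\widetilde F_p(T,X).
\]
\end{prop}

Since $F_p(T,0)=1$, it follows that $\deg F_p(T,Y)=\ell(T)$. In particular $\gamma(T)\in\Z_p$.

Let $f=\sum a_f(d)\e(dz)$ be a primitive form, and assume one of the following.
\begin{itemize}
\item $m=2n$ with $n\ge1$, and $f\in S_{2k+1}(\varGamma_0(D),\chi)$ with $k\ge0$. Put $k_0=k$. Choose $\alpha_p$ with $\alpha_p+\chi(p)\alpha_p^{-1}=p^{-k}a_f(p)$. For $p\mid D$ this means $\alpha_p=p^{-k}a_f(p)$, which has absolute value $1$.
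\item $m=2n+1$ with $n\ge0$, and $f\in S_{2k}(SL_2(\Z))$ with $k\ge1$. Put $k_0=k-1/2$. Choose $\alpha_p$ with $\alpha_p+\alpha_p^{-1}=p^{-k_0}a_f(p)$.
\end{itemize}
In both cases the twisted $L$-functions of \cite{K} are given by
\begin{equation}\label{hecke}
L(s,f,\chi^i)=\prod_p(1-\chi^i(p)\alpha_pp^{k_0-s})^{-1}
(1-\chi^{i+m-1}(p)\alpha_p^{-1}p^{k_0-s})^{-1}.
\end{equation}
Ikeda \cite{Ik} proved that
\[
I_m(f)(Z)=\sum_{T\in\LL_m^+}c(T)\e(\tr(TZ)),\qquad
c(T)=|\gamma(T)|^{k_0}\prod_p\widetilde F_p(T,\alpha_p^{-1}),
\]
is a Hermitian cusp form of weight $2k+2n$ and character $\det^{-k-n}$. Its Koecher--Maass series is defined for large ${\rm Re}(s)$ by
\[
L(s,I_m(f))=\sum_{T\in\LL_m^+/SL_m(\OO)}\frac{c(T)}{e^*(T)(\det T)^s},
\]
where $e^*(T)$ is the order of the stabilizer of $T$ in $SL_m(\OO)$.

Let $Q_D$ be the set of primes dividing $D$, and write $\chi=\prod_{q\in Q_D}\chi_q$ with $\chi_q$ of $q$-power conductor. For $Q\subset Q_D$ put $\chi_Q=\prod_{q\in Q}\chi_q$ and $\chi_Q'=\prod_{q\in Q_D\setminus Q}\chi_q$. When $m$ is even, $f_Q$ denotes the primitive form in $S_{2k+1}(\varGamma_0(D),\chi)$ with
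\begin{equation}\label{fQ}
a_{f_Q}(p)=\chi_Q(p)a_f(p)\quad(p\notin Q),\qquad
a_{f_Q}(p)=\chi_Q'(p)\overline{a_f(p)}\quad(p\in Q).
\end{equation}
Finally put $\widetilde\Lambda(s,\chi^i)=2(2\pi)^{-s}\Gamma(s)L(s,\chi^i)$. We shall prove the following statements, which are Theorems 2.3 and 2.4 of \cite{K}.

\begin{thm}\label{even}
For $m=2n$ and $f$ as above,
\begin{align*}
L(s,I_{2n}(f))={}&D^{ns+n^2-n/2-1/2}\,2^{-2n+1}\prod_{i=2}^{2n}\widetilde\Lambda(i,\chi^i)\\
&\times\sum_{Q\subset Q_D}\chi_Q((-1)^n)\prod_{j=1}^{2n}L(s-2n+j,f_Q,\chi^{j-1}).
\end{align*}
\end{thm}

\begin{thm}\label{odd}
For $m=2n+1$ and $f$ as above,
\[
L(s,I_{2n+1}(f))=D^{ns+n^2+3n/2}\,2^{-2n}\prod_{i=2}^{2n+1}\widetilde\Lambda(i,\chi^i)
\prod_{j=1}^{2n+1}L(s-2n-1+j,f,\chi^{j-1}).
\]
\end{thm}

\section{Reduction to local computations}

The lattices $\LL_m$, $M_m(\OO)$ and $\OO$ determine, up to sign, volume forms $dT$, $dg$ and $dz$ on the $\Q$-vector spaces they span. The associated measures give these lattices volume one at each $p$ and covolume one at infinity. Let $G={\rm Res}_{K/\Q}SL_m$, and for $x\ne0$ let $V_x$ be the variety of Hermitian matrices with $\gamma(T)=x$. The fibre forms $\omega_G=dg/{\det}^*dz$ on $G$ and $\omega_x=dT/d\gamma$ on $V_x$ are $G$-invariant. Put
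\[
\lambda_p(x)=\int_{V_x(\Q_p)\cap\LL_{m,p}}\widetilde F_p(T,\alpha_p^{-1})\,|\omega_x|_p,
\]
and
\[
\rho=\frac{m^2-1}{2}+\frac{m(m-1)}4-mn,\qquad
\mu_m=D^\rho\prod_{j=2}^m(2\pi)^{-j}\Gamma(j)\zeta_K(j).
\]
The mass formula, summed over all genera of a given determinant, takes the following form.

\begin{prop}\label{mass}
Let $d$ be a positive integer and $x=(-1)^nd$. Then
\[
\sum_{\substack{T\in\LL_m^+/SL_m(\OO)\\ \gamma(T)=x}}\frac{c(T)}{e^*(T)}
=\mu_m\,d^{k_0+m-1}\prod_p\lambda_p(x).
\]
\end{prop}

\begin{proof}
Let $T_0={\rm diag}(1,\dots,1,d/D^n)$, and let $G_0\subset G$ be its special unitary group, with the gauge form $\omega_G/\omega_x$. Both groups are semisimple, so their adelic measures need no convergence factors.

A non-degenerate Hermitian space over $K_p$ is determined by its dimension and its determinant modulo norms. Over $K$ it is determined by these and its signature \cite[Chapter 10]{Sc}. Moreover ${\rm diag}(z,1,\dots,1)$ fixes $T_0$ whenever $z\bar z=1$. Hence $V_x(\Q_p)$ is the $G(\Q_p)$-orbit of $T_0$, and the positive definite part of $V_x(\Q)$ is its $G(\Q)$-orbit. For $p\nmid dD$ unimodular lattices have orthonormal bases \cite{J}, so $V_x(\Q_p)\cap\LL_{m,p}$ is likewise the $SL_m(\OO_p)$-orbit of $T_0$.

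Put $\phi(T)=\prod_p\widetilde F_p(T_p,\alpha_p^{-1})$ on $V_x(\A_f)$, each factor being extended by zero outside $\LL_{m,p}$. We integrate $\phi(T_0[g_f])$ over
\[
G_0(\Q)\backslash\bigl(G_0(\R)\times G(\A_f)\bigr)
\]
in two ways. Integrating first over $G_0(\Q)\backslash G_0(\A)$, which has volume one \cite{W}, gives $\prod_p\lambda_p(x)$. On the other hand, strong approximation gives $G(\A_f)=G(\Q)\mathcal C$ with $\mathcal C=\prod_pSL_m(\OO_p)$. So the orbits of $G_0(\R)\times\mathcal C$ on the domain correspond to the $SL_m(\OO)$-classes of positive definite $T\in V_x(\Q)$, and the stabilizers have order $e^*(T)$. Thus
\begin{equation}\label{unfold}
\prod_p\lambda_p(x)=\vol(G_0(\R))\vol(\mathcal C)\sum_T\frac{\phi(T)}{e^*(T)}.
\end{equation}
Here
\[
\vol(\mathcal C)=\prod_p\frac{\vol(GL_m(\OO_p),dg)}{\vol(\OO_p^\times,dz)}
=\prod_{j=2}^m\zeta_K(j)^{-1}.
\]

It remains to find $\vol(G_0(\R))$. The map $g\mapsto T_0[g]$ carries Lebesgue measure on $M_m(\C)$ to a constant multiple of Lebesgue measure on the positive cone, since $h\in GL_m(\C)$ scales both by $|\det h|^{2m}$. The integral of $\exp(-\tr T)$ over the cone is $\pi^{m(m-1)/2}\prod_{j=1}^m\Gamma(j)$, so the constant is $(\det T_0)^{-m}\prod_{j=1}^m\pi^j/\Gamma(j)$. Our measures $dg$ and $dT$ are $(2/\sqrt D)^{m^2}$ and $(2\sqrt D)^{m(m-1)/2}$ times the Lebesgue measures. Therefore the fibre over $T_0$, which is the full unitary group, has volume
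\[
(D^n/d)^mD^{-m^2/2-m(m-1)/4}\prod_{j=1}^m\frac{(2\pi)^j}{\Gamma(j)}
\]
for $dg/dT$. Similarly the unit circle, as the fibre of $z\mapsto xz\bar z$ over $x$, has volume $2\pi/(d\sqrt D)$. The determinant maps the first group onto the second with kernel $G_0(\R)$, and the fibre forms are compatible because $\gamma(T_0[g])=x|\det g|^2$. Dividing, we get
\[
\vol(G_0(\R))=d^{1-m}D^{-\rho}\prod_{j=2}^m\frac{(2\pi)^j}{\Gamma(j)}.
\]
Since $c(T)=d^{k_0}\phi(T)$, the proposition follows from \eqref{unfold}.
\end{proof}

For $\eta\in\{1,\varepsilon_p\}$ define
\[
P_{m,p}(\eta;u,v)=\int_{\LL_{m,p}}\eta(\gamma(T))\,u^{\ell(T)}F_p(T,p^{-m}v/u)\,dT\ \in\C[[u,v]].
\]
The integrand is a homogeneous polynomial of degree $\ell(T)$ in $u,v$. At $(u,v)=(tX^{-1},tX)$ it equals $\eta(\gamma(T))\widetilde F_p(T,X)t^{\ell(T)}$. The functional equation in Proposition \ref{siegel} therefore gives
\begin{equation}\label{sym}
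P_{m,p}(1;u,v)=P_{m,p}(\varepsilon_p^{m-1};v,u).
\end{equation}

Let $\Sigma=Q_D$ for even $m$ and $\Sigma=\emptyset$ for odd $m$. For $Q\subset\Sigma$ let $\varepsilon_Q$ be the character $\prod_{q\in Q}\varepsilon_q$ of $\Q^\times$. Put $\eta_{Q,p}=\varepsilon_p$ if $p\in Q$, and $\eta_{Q,p}=1$ otherwise.

\begin{thm}\label{red}
With $t_{Q,p}=\varepsilon_Q(p)p^{k_0+m-s}$, we have the identity of formal Dirichlet series
\[
D^{-ns}L(s,I_m(f))=\mu_m\sum_{Q\subset\Sigma}\varepsilon_Q((-1)^n)
\prod_p\frac{P_{m,p}(\eta_{Q,p};\,t_{Q,p}\alpha_p,\,t_{Q,p}\alpha_p^{-1})}{1-p^{-1}}.
\]
\end{thm}

\begin{proof}
For $g\in GL_m(\OO_p)$ and $a\in\Z_p^\times$, the map $T\mapsto aT[g]$ preserves $\LL_{m,p}$, its measure and $\widetilde F_p$. It multiplies $\gamma$ by $a^m\det g\,\overline{\det g}$. These multipliers fill $\Z_p^\times$ if $p\notin\Sigma$, and they fill the subgroup $\Z_p^\times\cap\ker\varepsilon_p$ of index two if $p\in\Sigma$. Hence we can write
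\[
\lambda_p(x)=\sum_\eta\eta(x)\lambda_{p,\eta}(\ord_px),
\]
where $\eta$ runs over $\{1\}$ in the first case and over $\{1,\varepsilon_p\}$ in the second. For these $\eta$, integration along the fibres of $\gamma$ gives
\[
P_{m,p}(\eta;t\alpha_p,t\alpha_p^{-1})=\int_{\Z_p}\eta(x)\lambda_p(x)t^{\ord_px}dx
=(1-p^{-1})\sum_{i\ge0}\lambda_{p,\eta}(i)(t/p)^i.
\]
We also have
\[
\prod_p\lambda_p((-1)^nd)=\sum_{Q\subset\Sigma}\varepsilon_Q((-1)^n)\,\varepsilon_Q(d)\prod_p\lambda_{p,\eta_{Q,p}}(\ord_pd).
\]
Insert this in Proposition \ref{mass}, multiply by $d^{-s}=D^{-ns}(\det T)^{-s}$, and sum over $d$.
\end{proof}

\section{The power series attached to the local Siegel series}

In this section $p$ is fixed, and we write $P_m=P_{m,p}$ and $\xi_i=\chi^i(p)$. Let $\varpi=p$ if $p\nmid D$, and let $\varpi$ be a prime element of $K_p$ if $p\mid D$. Put
\begin{gather*}
A_m(u)=\prod_{j=1}^m(1-\xi_{j-1}p^{-j}u),\qquad
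B_m(u)=\prod_{j=1}^m(1-\xi_{m-j}p^{-j}u),\\
C_m(u)=\prod_{j=1}^m(1-p^{-j}u)(1-\xi_1p^{-j}u).
\end{gather*}
The polynomials $A_m$ and $B_m$ have the same degree, and both divide $C_m$. With $c=\deg C_m$ we have $[\OO_p^m:\varpi\OO_p^m]=p^c$. We put
\[
r=c-\deg B_m=\begin{cases}m&\text{if }p\nmid D,\\ [m/2]&\text{if }p\mid D.\end{cases}
\]

\subsection{Preliminaries}

Call a positive integer $N$ \emph{admissible} if $p\nmid D$ or $N$ is even. There are exactly $r$ admissible $N$ with $m\le N<2m$. For admissible $N$ put $y_N=\xi_Np^{-N}$. Let $H_N=1_N$ if $p\nmid D$, and otherwise let $H_N$ be the orthogonal sum of $N/2$ copies of
$\left(\begin{smallmatrix}0&\delta^{-1}\\-\delta^{-1}&0\end{smallmatrix}\right)$.
In either case $H_N\in\LL_{N,p}$, $\delta H_N\in GL_N(\OO_p)$ and $\ell(H_N)=0$.

\begin{lems}\label{gauss}
For $R\in\Her_m(K_p)$ and admissible $N$,
\[
\int_{M_{N,m}(\OO_p)}\e_p(\tr(RH_N[Z]))\,dZ=y_N^{\nu(R)}.
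\]
\end{lems}

\begin{proof}
The integral factors over the blocks of $H_N$. If $p\mid D$ we may thus take $N=2$. For $Z$ with rows $z_1,z_2$ we have $\tr(RH_2[Z])=\Tr(\delta^{-1}z_2Rz_1^*)$. The integral over $z_2$ is $1$ if $Rz_1^*$ is integral and $0$ otherwise, which gives $p^{-2\nu(R)}$.

If $p\nmid D$ we may take $N=1$. As $R$ can be diagonalized over $\OO_p$, we may also take $m=1$. We must then check that $\int_{\OO_p}\e_p(Rz\bar z)\,dz=(\xi_1/p)^a$ when $\ord_pR=-a<0$. For split $p$ the integral is $\iint\e_p(Rz_1z_2)\,dz_1dz_2=p^{-a}$. For inert $p$ the norm maps $\OO_p^\times$ onto $\Z_p^\times$, so the units contribute $-(p+1)p^{-2}$ if $a=1$ and $0$ if $a\ge2$. The non-units contribute $p^{-2}$ times the integral for $p^2R$, and induction on $a$ applies.
\end{proof}

Let $N\ge m$ be admissible. For $g\in GL_N(\OO_p)$ let $S_g$ be the upper left $m\times m$ block of $H_N[g]$. Using the Haar probability measure, put
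\[
\Phi_{m,N}(u)=\int_{GL_N(\OO_p)}u^{\ell(S_g)}\,dg,\qquad \Phi_{0,N}(u)=1.
\]
This power series converges absolutely for $|u|\le1$, and $\Phi_{m,N}(1)=1$.

\begin{lems}\label{dual}
We have $\Phi_{m,N}=\Phi_{N-m,N}$.
\end{lems}

\begin{proof}
The map $g\mapsto g'=(\delta H_N)^{-1}(g^*)^{-1}$ preserves Haar measure, and $H_N[g']=D^{-1}H_N[g]^{-1}$. Let $S'$ be the lower right block of $H_N[g']$ of degree $N-m$. Jacobi's identity for complementary minors gives
\[
\det S'=D^{m-N}\det S_g/\det H_N[g].
\]
So $\gamma(S')$ and $\gamma(S_g)$ differ by a unit times $D^b$, where
\[
b=[(N-m)/2]+m-N+[N/2]-[m/2].
\]
Either $D$ is a unit, or $N$ is even and $b=0$. Thus $\ell(S')=\ell(S_g)$. Permuting the columns of $g'$ shows that the mean of $u^{\ell(S')}$ is $\Phi_{N-m,N}(u)$.
\end{proof}

\subsection{Primitive integrals}

Let $N\ge m\ge1$ with $N$ admissible, and put $\kappa_N=p^my_N$. These numbers are distinct, and $0<|\kappa_N|\le1$. A matrix $Z\in M_{N,m}(\OO_p)$ is \emph{primitive} if its rows generate $\OO_p^m$. This depends only on $Z$ modulo $\varpi$, and it holds if and only if $Z$ consists of the first $m$ columns of an element of $GL_N(\OO_p)$. For $\eta\in\{1,\varepsilon_p\}$ put
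\[
J_N(\eta;u)=\int_{Z\ {\rm primitive}}\eta(\gamma(H_N[Z]))\,u^{\ell(H_N[Z])}\,dZ.
\]

\begin{lems}\label{prim}
We have
\begin{align}
J_N(\eta;u)&=B_m(\kappa_N)\,C_m(\kappa_Nu)\,P_m(\eta;u,\kappa_Nu),\label{JP}\\
J_N(1;u)&=C_m(\kappa_N)\,\Phi_{m,N}(u).\label{JPhi}
\end{align}
\end{lems}

\begin{proof}
Let $J_N^{\rm all}(\eta;u)$ be the same integral taken over all of $M_{N,m}(\OO_p)$. For $i\ge0$ let $\phi_i(T)=\eta(\gamma(T))$ if $\ell(T)=i$, and $\phi_i(T)=0$ otherwise. This is a locally constant function on the compact group $\LL_{m,p}$, so it has a finite Fourier expansion
\begin{equation}\label{fourier}
\phi_i(T)=\sum_{R\in\Her_m(K_p)/\Her_m(\OO_p)}\widehat\phi_i(R)\,\e_p(\tr(RT)).
\end{equation}
Integrate $\phi_i(T)b_p(T,Y)$ coefficient by coefficient. Since $\nu(-R)=\nu(R)$, Proposition \ref{siegel} gives
\[
\sum_R\widehat\phi_i(R)Y^{\nu(R)}=B_m(p^mY)\int_{\LL_{m,p}}\phi_i(T)F_p(T,Y)\,dT.
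\]
Both sides are polynomials, so we may put $Y=y_N$. By Lemma \ref{gauss} the left side becomes $\int\phi_i(H_N[Z])\,dZ$. Hence
\[
J_N^{\rm all}(\eta;u)=B_m(\kappa_N)P_m(\eta;u,\kappa_Nu).
\]

If $H_N[Z]$ is non-degenerate, the rows of $Z$ generate a submodule $\OO_p^mW$ of finite index $p^w$ in $\OO_p^m$. Fix one square matrix $W$ for each such submodule. Then $Z=Z'W$ with a unique primitive $Z'$. This substitution multiplies the measure by $p^{-Nw}$, and it multiplies $\gamma$ by the norm of $\det W$, which has order $w$. Note that $p^{-Nw}=y_N^w$, because $w$ is even when $p$ is inert. Counting triangular normal forms gives the familiar identity
\[
\sum_Wt^w=\prod_{i=0}^{m-1}(1-p^it)^{-1}(1-\xi_1p^it)^{-1}=C_m(p^mt)^{-1}.
\]
Therefore $J_N(\eta;u)=C_m(\kappa_Nu)J_N^{\rm all}(\eta;u)$, which proves \eqref{JP}. Taking $\eta=1$ and $u=1$, we see that the primitive matrices have volume $C_m(\kappa_N)$. Since $GL_N(\OO_p)$ acts transitively on them and preserves $dZ$, we obtain \eqref{JPhi}.
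\end{proof}

\begin{lems}\label{degree}
The series $C_m(v)P_m(\eta;u,v)$ has degree at most $r$ in $v$.
\end{lems}

\begin{proof}
We first show that, for fixed $R\in\Her_m(K_p)$, the integral
\[
\theta_N(R)=\int_{Z\ {\rm primitive}}\e_p(\tr(RH_N[Z]))\,dZ
\]
is a polynomial in $y_N$ of degree at most $c$, with coefficients independent of $N$. Let $a\ge0$ be the least integer for which $\varpi^aR$ is integral.

Suppose that $a\ge2$. Replace $Z$ by $Z+\varpi^{a-1}Z'$ with $Z'\in M_{N,m}(\OO_p)$. This preserves primitivity. As $(\varpi\bar\varpi)^{a-1}R$ is integral, it multiplies the integrand by
\[
\e_p\bigl(\Tr\tr(\varpi^{a-1}RZ^*H_NZ')\bigr).
\]
This character of $Z'$ is non-trivial, because $Z^*\delta H_N$ has an integral right inverse while $\varpi^{a-1}R$ is not integral. Averaging over $Z'$ gives $\theta_N(R)=0$.

Suppose that $a\le1$. Apply M\"obius inversion to the finite set of modules $\mathcal M$ with $\varpi\OO_p^m\subset\mathcal M\subset\OO_p^m$. It expresses $\theta_N(R)$ as a linear combination, independent of $N$, of the integrals over all $Z$ with rows in $\mathcal M$. If $\mathcal M=\OO_p^mW$ has index $p^w$, such an integral equals $y_N^{w+\nu(WRW^*)}$ by Lemma \ref{gauss}. The row $zWRW^*$ is integral for every $z$ in $\varpi\OO_p^mW^{-1}$, a submodule of index $p^{c-w}$ in $\OO_p^m$. Hence $2\nu(WRW^*)\le c-w$, and the exponent of $y_N$ is at most $c$. This proves the claim.

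Now write $C_m(v)P_m(\eta;u,v)=\sum_iu^ih_i(v/u)$ with polynomials $h_i$. By \eqref{JP} and \eqref{fourier},
\[
B_m(\kappa_N)h_i(\kappa_N)=\sum_R\widehat\phi_i(R)\theta_N(R)
\]
for infinitely many $N$. Thus $\deg(B_mh_i)\le c$, that is, $\deg h_i\le r$.
\end{proof}

\subsection{Explicit formula for the power series}

Put $a_j(u)=A_j(u)/A_j(1)$, so that $a_0=1$.

\begin{thms}\label{local}
For every prime $p$ and every $m\ge1$,
\begin{equation}\label{Pformula}
P_m(1;u,v)=\frac{A_m(1)}{A_m(u)B_m(v)}.
\end{equation}
Moreover, for every $m\ge0$ and every admissible $N\ge m$,
\begin{equation}\label{beta}
\Phi_{m,N}(u)=\frac{a_N(u)}{a_m(u)\,a_{N-m}(u)}.
\end{equation}
\end{thms}

\begin{proof}
We use induction on $m$. Formula \eqref{beta} is trivial for $m=0$. Let $m\ge1$ and put
\[
\Delta(u,v)=C_m(u)C_m(v)\left(P_m(1;u,v)-\frac{A_m(1)}{A_m(u)B_m(v)}\right).
\]
By Lemma \ref{degree} and the symmetry \eqref{sym}, $\Delta$ is a polynomial of degree at most $r$ in each variable. For admissible $N\ge m$ we have
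\[
\frac{C_m(\kappa_Nu)}{B_m(\kappa_Nu)}=\prod_{j=1}^m(1-\xi_{m-j+1}\xi_N\,p^{m-N-j}u)=\frac{A_N(u)}{A_{N-m}(u)},
\]
because $\xi_{m-j+1}\xi_N=\xi_{N-m+j-1}$. Together with Lemma \ref{prim}, this gives
\begin{equation}\label{key}
\Delta(u,\kappa_Nu)=C_m(u)\,\frac{A_N(1)}{A_{N-m}(1)}
\left(\Phi_{m,N}(u)-\frac{a_N(u)}{a_m(u)\,a_{N-m}(u)}\right).
\end{equation}

The last factor vanishes at $u=1$ for every such $N$, so $\Delta(1,v)=0$ identically. By Lemma \ref{dual} that factor is unchanged when $m$ is replaced by $N-m$. By the induction hypothesis it therefore vanishes identically when $N<2m$. Consequently $\Delta$ is divisible by
\[
(1-u)\prod_{\substack{m\le N<2m\\ N\ {\rm admissible}}}(v-\kappa_Nu),
\]
which has degree $r+1$ in $u$. Hence $\Delta=0$. This is \eqref{Pformula}, and \eqref{key} now yields \eqref{beta} for all admissible $N\ge m$.
\end{proof}

\section{Proof of the main theorems}

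\begin{proof}[Proof of Theorems \ref{even} and \ref{odd}]
Fix $Q\subset\Sigma$, and put $f_\emptyset=f$ also for odd $m$. Let $\beta_p=\varepsilon_Q(p)\alpha_p$ for $p\notin Q$, and $\beta_p=\varepsilon_Q(p)\alpha_p^{-1}$ for $p\in Q$. Since $\varepsilon_q=\chi_q$ on $\Z_q^\times$, we have $\varepsilon_Q(-1)=\chi_Q(-1)$, and $\varepsilon_Q(p)=\chi_Q(p)$ for $p\notin Q$. For $p\in Q$ the product formula $\prod_{q\mid D}\varepsilon_q(p)=1$ gives $\varepsilon_Q(p)=\chi_Q'(p)$, and moreover $\alpha_p^{-1}=\bar\alpha_p$. By \eqref{fQ}, the $\beta_p$ are thus the parameters of $f_Q$.

Put $t=p^{k_0+m-s}$. Apply Theorem \ref{local}, preceded by \eqref{sym} if $p\in Q$. The factor at $p$ in the $Q$-th term of Theorem \ref{red} becomes
\[
\frac{A_m(1)}{1-p^{-1}}\cdot\frac1{A_m(t\beta_p)B_m(t\beta_p^{-1})}.
\]
The product over $p$ of the first fraction is $\prod_{j=2}^mL(j,\chi^{j-1})^{-1}$. The second fraction equals
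\[
\prod_{j=1}^m\bigl(1-\chi^{j-1}(p)\beta_pp^{k_0-(s-m+j)}\bigr)^{-1}
\bigl(1-\chi^{m-j}(p)\beta_p^{-1}p^{k_0-(s-m+j)}\bigr)^{-1},
\]
which by \eqref{hecke} is the Euler factor of $\prod_{j=1}^mL(s-m+j,f_Q,\chi^{j-1})$. All these products converge absolutely for large ${\rm Re}(s)$. Since $\zeta_K(j)=L(j,\chi^{j-1})L(j,\chi^j)$, we obtain
\begin{align*}
L(s,I_m(f))={}&D^{ns+\rho}\,2^{1-m}\prod_{i=2}^m\widetilde\Lambda(i,\chi^i)\\
&\times\sum_{Q\subset\Sigma}\chi_Q((-1)^n)\prod_{j=1}^mL(s-m+j,f_Q,\chi^{j-1}).
\end{align*}
For $m=2n$ we have $\Sigma=Q_D$ and $\rho=n^2-n/2-1/2$, which gives Theorem \ref{even}. For $m=2n+1$ we have $\Sigma=\emptyset$ and $\rho=n^2+3n/2$, which gives Theorem \ref{odd}.
\end{proof}

\end{document}
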